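\documentclass[a4paper, 10pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{prob}{Problem}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\idealm}{\mathfrak{m}}
\newcommand{\idealr}{\mathfrak{r}}

\begin{document}

\title[A matrix obstruction to lifting isomorphisms]{A matrix obstruction to lifting\\ isomorphisms of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
    Margolis and Sakurai proved that a family of counterexamples to the Modular Isomorphism Problem can be told apart by their group algebras over $\ZZ/4\ZZ$.
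    We give a short elementary proof of their theorem using two $3 \times 3$ matrices.
    The proof works over every commutative ring that has a quotient of characteristic~$4$.
\end{abstract}

\maketitle

\section{Introduction}

How much a group algebra remembers of a finite $p$-group depends on the ground ring.
Over the $p$-adic integers it determines the group, by theorems of Roggenkamp--Scott~\cite{RoggenkampScott87} and Weiss~\cite{Weiss88}.
The corresponding question over $\ZZ/p\ZZ$ is the Modular Isomorphism Problem, whose history is told in~\cite{Margolis22}.
It was answered negatively for $p = 2$ by Garc\'{\i}a-Lucas--Margolis--del~R\'{\i}o~\cite{GarciaLucasMargolisDelRio22}, and their examples were placed in a larger family in~\cite{BaginskiZabielski, MargolisSakuraiDihedral}.
Margolis--Sakurai~\cite{MargolisSakuraiLift} then showed that, for this family, the group algebras cease to be isomorphic as soon as $\ZZ/2\ZZ$ is replaced by $\ZZ/4\ZZ$.
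We give a short proof of their main theorem, in the following stronger form.

\begin{main}\label{main:A}
    For integers $n > m > \ell \geq 2$, consider the groups
    \begin{align*}
        G &= \langle\, x, y, z \mid x^{2^n} = 1,\ y^{2^m} = 1,\ z^{2^\ell} = 1,\ [y, x] = z,\ [z, x] = [z, y] = z^{-2} \,\rangle, \\
        H &= \langle\, a, b, c \mid a^{2^n} = 1,\ b^{2^m} = a^{2^m},\ c^{2^\ell} = 1,\ [b, a] = c,\ [c, a] = [c, b] = c^{-2} \,\rangle,
    \end{align*}
    and let $R$ be a commutative ring.
    If $R/\idealr$ has characteristic~$4$ for some ideal $\idealr$ of $R$, then $RG$ and $RH$ are not isomorphic, even as rings.
    If $R$ has characteristic~$2$, then they are isomorphic as $R$-algebras.
\end{main}

In \cite[Theorem~A]{MargolisSakuraiLift} the first assertion is proved for isomorphisms of $R$-algebras, under the extra assumption that $\idealm^2 \subseteq \idealr \subseteq \idealm$ for a maximal ideal~$\idealm$.
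That proof approximates the image of $y$ modulo powers of a maximal ideal of the group algebra.
It relies on Jennings' theory, on Kummer's theorem on binomial coefficients, and on a description of all these powers for cyclic $2$-groups and for the dihedral group of order~$16$.

We take from~\cite{MargolisSakuraiLift} the two properties of $y$ that are played against each other, namely that $y^2$ is central and that $y^{2^m} = 1$, and we test them in the same dihedral and cyclic quotients of~$H$.
What is new is that one linear map $\tau\colon RH \to R/\idealr$ replaces the approximation and all of its tools.
This map is the sum of two diagonal entries of a triangular representation of degree three.
The first property of $y$ forces $\tau$ to vanish on the image of $y$, and the second forbids it.
The representation factors through the small group algebra, a quotient whose use goes back to Whitcomb~\cite{Whitcomb68} (see \cite[Section~2.5]{MargolisStanojkovski}), but we need no result about that quotient.
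The isomorphism in characteristic~$2$ is due to Margolis--Sakurai \cite[Theorem~3.1]{MargolisSakuraiDihedral}; we include a version of their argument so that the proof is self-contained.

Section~\ref{sec:Preliminaries} contains two commutator calculations, and Section~\ref{sec:Proof} the proof of Theorem~\ref{main:A}.
In Section~\ref{sec:Rings} we see which ground rings remain.

\section{Preliminaries}\label{sec:Preliminaries}

Rings and ring homomorphisms are unital.
Square brackets always denote the group commutator $[g, h] = g^{-1}h^{-1}gh$, and $g^h = h^{-1}gh$.
Throughout, $R$ is a commutative ring, and $G$, $H$ and their generators are as in Theorem~\ref{main:A}.

The ring $RG$ is generated by $x$, $y$ and the central subring $R$.
So a ring homomorphism defined on $RG$ has commutative image as soon as the images of $x$ and $y$ commute.
The same holds for $RH$ with $a$ and $b$.

The first lemma is standard and is used in the same way in~\cite{MargolisSakuraiDihedral}.

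\begin{lem}\label{lem:squares}
    Let $g$ and $h$ be elements of a group and $w = [h, g]$.
    Then $[w, g] = [w, h] = w^{-2}$ if and only if $g^2$ commutes with $h$ and $h^2$ commutes with $g$.
    In particular, $x^2$ and $y^2$ are central in $G$, and $a^2$ and $b^2$ are central in $H$.
\end{lem}
\begin{proof}
    The first condition says that $w^g = w^h = w^{-1}$.
    Now use the identities $[h, g^2] = ww^g$ and $[h^2, g] = w^h w$.
\end{proof}

\begin{lem}\label{lem:anti}
    The element $xy - yx$ of $RG$ anticommutes with $x$ and $y$.
    The element $ab - ba$ of $RH$ anticommutes with $a$ and $b$.
\end{lem}
\begin{proof}
    By Lemma~\ref{lem:squares}, $y(xy - yx) + (xy - yx)y = xy^2 - y^2x = 0$.
    The other three cases follow by renaming the letters.
\end{proof}

\section{Proof of main theorem}\label{sec:Proof}

We begin with the first assertion of Theorem~\ref{main:A}, for which we fix the following.

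\begin{hyp}\label{hyp:common}
    The quotient $S = R/\idealr$ has characteristic~$4$.
    We write $\Lambda$ for the $R$-algebra of upper triangular $3 \times 3$ matrices over $S$, and set
    \begin{equation*}
        A = \begin{pmatrix} 1 & 1 & 0 \\ 0 & -1 & 0 \\ 0 & 0 & -1 \end{pmatrix}, \quad
        B = \begin{pmatrix} 1 & 0 & 0 \\ 0 & 1 & 1 \\ 0 & 0 & -1 \end{pmatrix}, \quad
        E = \begin{pmatrix} 0 & 0 & 1 \\ 0 & 0 & 0 \\ 0 & 0 & 0 \end{pmatrix}.
    \end{equation*}
\end{hyp}

\begin{prop}\label{prop:char4}
    Under Hypothesis~\ref{hyp:common}, the rings $RG$ and $RH$ are not isomorphic.
\end{prop}

This will follow from three lemmas.
Multiplying matrices gives
\begin{equation}\label{eq:AB}
    A^2 = B^2 = 1, \qquad AB - BA = E,
\end{equation}
and, for every $M = (M_{ij}) \in \Lambda$,
\begin{equation}\label{eq:E}
    ME = M_{11}E, \qquad EM = M_{33}E.
\end{equation}
In particular, $sSE$ is a two-sided ideal of $\Lambda$ for each $s \in S$.

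\begin{lem}\label{lem:rho}
    Under Hypothesis~\ref{hyp:common}, there is an $R$-algebra homomorphism $\rho\colon RH \to \Lambda$ with $\rho(a) = A$ and $\rho(b) = B$.
\end{lem}
\begin{proof}
    Set $C = [B, A] = (AB)^{-1}(AB - E) = 1 - E$.
    Then $C^{2^\ell} = 1 - 2^\ell E = 1$, as $E^2 = 0$ and $\ell \geq 2$.
    The other defining relations of $H$ hold for $A$, $B$, $C$ by $A^2 = B^2 = 1$ and Lemma~\ref{lem:squares}.
\end{proof}

We define
\begin{equation*}
    \tau\colon RH \to S, \quad u \mapsto \rho(u)_{11} + \rho(u)_{33}.
\end{equation*}
On elements of $H$ this map takes the value $0$ at those that invert $c$, and the value $2$ at those that centralize $c$.
So the next lemma may be read as saying that an isomorphism remembers that $y$ inverts $z$.

\begin{lem}\label{lem:zero}
    Under Hypothesis~\ref{hyp:common}, every ring isomorphism $\psi\colon RG \to RH$ satisfies $\tau(\psi(y)) = 0$.
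\end{lem}
\begin{proof}
    Set $X = \rho(\psi(x))$ and $Y = \rho(\psi(y))$, and let $\Lambda_0$ be the common image of $\rho$ and $\rho \circ \psi$.
    Since $A$ and $B$ commute modulo $SE$, the ring $\Lambda_0$ is commutative modulo $SE$.
    Hence
    \begin{equation*}
        XY - YX = sE
    \end{equation*}
    for some $s \in S$.
    Now $X$ and $Y$ commute modulo $sSE$, so $\Lambda_0$ is also commutative modulo $sSE$.
    Therefore $E = AB - BA \in sSE$, which means that $s$ is a unit.
    By Lemma~\ref{lem:anti} and \eqref{eq:E},
    \begin{equation*}
        0 = Y(sE) + (sE)Y = s(Y_{11} + Y_{33})E.
    \end{equation*}
    Thus $\tau(\psi(y)) = Y_{11} + Y_{33} = 0$.
\end{proof}

\begin{lem}\label{lem:nonzero}
    Under Hypothesis~\ref{hyp:common}, every $u \in RH$ with $u^{2^m} = 1$ satisfies $\tau(u) \neq 0$.
\end{lem}
\begin{proof}
    Let $K = \langle t \rangle$ be a cyclic group of order $2^{m + 1}$.
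    As $n > m$, there is an $R$-algebra homomorphism $\pi\colon RH \to SK$ with $\pi(a) = \pi(b) = t$ and $\pi(c) = 1$.
    Write
    \begin{equation*}
        \pi(u) = \sum_{0 \leq i < 2^{m + 1}} \xi_i t^i, \qquad
        \alpha = \sum_{i \text{ even}} \xi_i, \qquad
        \beta = \sum_{i \text{ odd}} \xi_i.
    \end{equation*}
    The $(1, 1)$-entry and the $(3, 3)$-entry of $\rho$ are $R$-algebra homomorphisms $RH \to S$.
    Their values at $a$ and $b$ show that they are obtained from $\pi$ by substituting $t = 1$ and $t = -1$, respectively.
    Hence
    \begin{equation*}
        \tau(u) = (\alpha + \beta) + (\alpha - \beta) = 2\alpha.
    \end{equation*}
    In the commutative ring $SK$ squaring is additive modulo~$2$, so
    \begin{equation*}
        1 = \pi(u)^{2^m} \equiv \sum_i \xi_i^{2^m} t^{2^m i} \equiv \alpha^{2^m} + \beta^{2^m} t^{2^m} \mod 2SK.
    \end{equation*}
    Since $t^{2^m} \neq 1$, comparing coefficients gives $\alpha^{2^m} \in 1 + 2S$.
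    As $S$ has characteristic~$4$, we get $2\alpha^{2^m} = 2 \neq 0$, and so $2\alpha \neq 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char4}]
    If $\psi\colon RG \to RH$ were a ring isomorphism, then $u = \psi(y)$ would satisfy $u^{2^m} = 1$ and, by Lemma~\ref{lem:zero}, $\tau(u) = 0$.
    This contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
    The first assertion is Proposition~\ref{prop:char4}.
    For the second, let $R$ have characteristic~$2$.
    We apply the substitution from \cite[Theorem~3.1]{MargolisSakuraiDihedral} in both directions at once.
    Let $(\Gamma, g, h)$ be either $(G, x, y)$ or $(H, a, b)$, and in $R\Gamma$ set
    \begin{equation*}
        v = 1 + g + h, \qquad d = gh + hg = gv + vg.
    \end{equation*}
    By Lemma~\ref{lem:anti}, $d$ is central.
    Raising $[h, g] = 1 + (gh)^{-1}d$ to the power $2^\ell$ therefore gives $1 = 1 + (gh)^{-2^\ell}d^{2^\ell}$, that is, $d^{2^\ell} = 0$.
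    The element $v^2 = 1 + g^2 + h^2 + d$ is a sum of central elements.
    So it is central and, as $m - 1 \geq \ell$,
    \begin{equation*}
        v^{2^m} = 1 + g^{2^m} + h^{2^m} =
        \begin{cases}
            x^{2^m} & (\Gamma = G), \\
            1       & (\Gamma = H).
        \end{cases}
    \end{equation*}
    In particular, $v$ is a unit.
    The commutator $w = [v, g] = 1 + (gv)^{-1}d$ satisfies $w^{2^\ell} = 1 + (gv)^{-2^\ell}d^{2^\ell} = 1$, and $[w, g] = [w, v] = w^{-2}$ by Lemma~\ref{lem:squares}.
    Together with $g^{2^n} = 1$, this shows that $g$, $v$, $w$ satisfy the defining relations of $H$ when $\Gamma = G$, and those of $G$ when $\Gamma = H$.
    We obtain $R$-algebra homomorphisms
    \begin{alignat*}{3}
        RG &\to RH, &\qquad x &\mapsto a, &\quad y &\mapsto 1 + a + b, \\
        RH &\to RG, &\qquad a &\mapsto x, &\quad b &\mapsto 1 + x + y.
    \end{alignat*}
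    Both composites fix the generators, so these maps are mutually inverse.
\end{proof}

\section{Remaining ground rings}\label{sec:Rings}

Theorem~\ref{main:A} applies to $\ZZ[T]/(4, T^2 - 2)$, which is named in \cite[Section~4]{MargolisSakuraiLift} as a ring outside the scope of that paper.
In fact, it settles the question for all local rings of residue characteristic~$2$.

\begin{cor}
    If $RG \cong RH$, then $R \cong R_1 \times R_2$, where $2$ is zero in $R_1$ and a unit in $R_2$; either factor may be the zero ring.
    In particular, if $R$ is local with residue field of characteristic~$2$, then $RG \cong RH$ if and only if $R$ has characteristic~$2$.
\end{cor}
\begin{proof}
    By Theorem~\ref{main:A}, the ring $R/4R$ does not have characteristic~$4$, so $2 = 4r$ for some $r \in R$.
    Then $e = 2r$ is an idempotent with $2(1 - e) = 0$ and $2(re) = e$.
    Take $R_1 = (1 - e)R$ and $R_2 = eR$.
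    In the local case $e$ lies in the maximal ideal, so $1 - e$ is a unit and $2 = 0$.
    The converse is the second assertion of Theorem~\ref{main:A}.
\end{proof}

This leaves the rings in which $2$ is invertible.
Both answers occur among them, since $\CC G \cong \CC H$ and $\QQ G \not\cong \QQ H$ by \cite[Proposition~4.1]{MargolisSakuraiLift}.

\begin{prob}
    For which commutative rings $R$ in which $2$ is a unit are $RG$ and $RH$ isomorphic?
\end{prob}

\begin{thebibliography}{9}

\bibitem{BaginskiZabielski}
C.~Bagi\'nski and K.~Zabielski.
\newblock The Modular Isomorphism Problem -- the alternative perspective on counterexamples.
\newblock arXiv:2406.01810.

\bibitem{GarciaLucasMargolisDelRio22}
D.~Garc\'{\i}a-Lucas, L.~Margolis, and \'A.~del~R\'{\i}o.
\newblock Non-isomorphic $2$-groups with isomorphic modular group algebras.
\newblock \emph{J. Reine Angew. Math.}, 783:269--274, 2022.

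\bibitem{Margolis22}
L.~Margolis.
\newblock The Modular Isomorphism Problem: a survey.
\newblock \emph{Jahresber. Dtsch. Math.-Ver.}, 124(3):157--196, 2022.

\bibitem{MargolisSakuraiDihedral}
L.~Margolis and T.~Sakurai.
\newblock Identification of non-isomorphic $2$-groups with dihedral central quotient and isomorphic modular group algebras.
\newblock arXiv:2405.08075.

\bibitem{MargolisSakuraiLift}
L.~Margolis and T.~Sakurai.
\newblock Where isomorphisms of group algebras fail to lift.
\newblock arXiv:2508.14169.

\bibitem{MargolisStanojkovski}
L.~Margolis and M.~Stanojkovski.
\newblock On the Modular Isomorphism Problem for groups of class~$3$ and obelisks.
\newblock arXiv:2009.13970.

\bibitem{RoggenkampScott87}
K.~Roggenkamp and L.~Scott.
\newblock Isomorphisms of $p$-adic group rings.
\newblock \emph{Ann. of Math. (2)}, 126(3):593--647, 1987.

\bibitem{Weiss88}
A.~Weiss.
\newblock Rigidity of $p$-adic $p$-torsion.
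\newblock \emph{Ann. of Math. (2)}, 127(2):317--332, 1988.

\bibitem{Whitcomb68}
A.~Whitcomb.
\newblock \emph{The group ring problem}.
\newblock PhD thesis, University of Chicago, 1968.

\end{thebibliography}

\end{document}
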